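\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Prime spectra of group graded rings]{A dichotomy for prime spectra of group graded rings with applications to crossed products and the Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prime spectrum of a $G$-graded ring is divided into strata according to the largest graded ideal contained in each prime. We show that the strata of all $G$-graded rings are noetherian spaces if and only if $G$ is finitely generated and nilpotent-by-finite, and that their largest dimension is then exactly the Hirsch number of $G$. For every other finitely generated group, a single stratum of a skew group ring contains the prime spectrum of every countable-dimensional algebra over a given field. We deduce
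(i) a characterization of all groups for which the incomparability theorem of Lorenz--Passman and Cohen--Montgomery holds;
(ii) a bound on the prime length of nearly epsilon-strongly graded rings;
(iii) a Dixmier--Moeglin equivalence of Goodearl--Letzter type for non-abelian gradings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group with neutral element $e$, and let $S=\bigoplus_{x\in G}S_x$ be an associative $G$-graded ring, possibly without identity. We write $\Spec S$ for the set of prime ideals of $S$ with the Zariski topology. The \emph{core} of an ideal $I$ is the largest graded ideal $\core(I)$ contained in $I$. The core of a prime ideal is graded prime, so $\Spec S$ is the disjoint union of the \emph{strata}
\[
\Spec_Q S:=\{P\in\Spec S\mid \core(P)=Q\},
\]
where $Q$ runs over the graded prime ideals. The \emph{dimension} of a stratum is the supremum of the lengths of the chains in it. For a crossed product $R\star G$, the strata are the fibres of the map $P\mapsto P\cap R$.

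The primeness theorems of Connell \cite{Co}, Passman \cite{Pa84}, and L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner \cite{LLOW} decide, for successively larger classes of graded rings, whether $Q$ belongs to its own stratum. This is the first step of a larger problem: to what extent do the graded prime ideals control all prime ideals? For finite groups the answer was found by Lorenz and Passman \cite{LP} for crossed products, and by Cohen and Montgomery in general:

\begin{thm}[{Cohen and Montgomery \cite[Sec.~6]{CM}}]\label{thm:CM}
Suppose that $S$ is a unital ring graded by a finite group and that $Q$ is a graded prime ideal. Then $\Spec_QS$ is finite and consists precisely of the prime ideals which are minimal over $Q$.
\end{thm}

In particular, distinct primes in a stratum are \emph{incomparable}. For free abelian groups, Goodearl and Letzter \cite{GL} identified the strata of suitable noetherian algebras with spectra of commutative rings and deduced the Dixmier--Moeglin equivalence for many quantum algebras. Lorenz \cite{Lo} removed the noetherian hypothesis. For infinite non-abelian groups there are two principal results. Passman \cite{Pa87} described the strata of $R\star G$ by means of twisted group algebras when $G$ is polycyclic-by-finite and $R$ is right noetherian. Chin and Quinn \cite{CQ} bounded the dimension of the strata of arbitrary graded rings when $G$ is finitely generated and nilpotent-by-finite. These results leave open what happens for general rings, even for crossed products of polycyclic groups.

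In this article, we locate the exact limit of this theory. We denote the Hirsch number by $h(G)$. A prime ideal $P$ of an algebra $S$ over a field $K$ is called \emph{rational} if the extended centroid of $S/P$ is algebraic over $K$. Our main result reads as follows:

\begin{thm}\label{thm:main}
Suppose that $G$ is a finitely generated group. The following assertions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $G$ is nilpotent-by-finite.
\item Every stratum of every $G$-graded ring is a noetherian space of finite dimension.
\item In every unital skew group ring $R\star G$, every chain of prime ideals having the same intersection with $R$ is finite.
\item In every $G$-graded algebra over a field, every rational prime ideal is maximal in its stratum.
\end{enumerate}
If they hold, then all strata of $G$-graded rings have dimension at most $h(G)$, and this value is attained by a unital skew group ring.
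\end{thm}

On the other side of the dichotomy the strata are universal. Recall that a group is \emph{ICC} if all of its non-identity conjugacy classes are infinite. Every finitely generated group which is not nilpotent-by-finite has a non-trivial ICC quotient.

\begin{thm}\label{thm:wild}
Suppose that $G$ has a non-trivial ICC quotient and that $K$ is a field. Then there is a unital skew group ring $R\star G$ with a stratum which contains a homeomorphic copy of $\Spec B$ for every unital $K$-algebra $B$ of countable dimension.
\end{thm}

Groups without non-trivial ICC quotients are called \emph{FC-hypercentral}. Let $d(G)$ be the supremum of the dimensions of all strata of all $G$-graded rings.

\begin{thm}\label{thm:all}
Suppose that $G$ is an arbitrary group. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item $d(G)$ is finite if and only if $G$ is FC-hypercentral of finite Hirsch number. In that case $h(G)\le d(G)\le 2^{h(G)}-1$.
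\item Incomparability holds in all strata of all $G$-graded rings if and only if $G$ is periodic and FC-hypercentral.
\item All strata of all $G$-graded rings are noetherian if and only if $G$ is finitely generated and nilpotent-by-finite.
\end{enumerate}
\end{thm}

Three comments are in order. First, we impose no chain condition on the ring and no strongness or non-degeneracy condition on the grading. Secondly, the finiteness of $d(G)$ for finitely generated nilpotent-by-finite groups is the theorem of Chin and Quinn. To the best of our knowledge, its converse, the exact value $h(G)$, and the assertions on noetherianity and rational ideals in this generality are new. Counting primes one central factor at a time gives a bound which is exponential in $h(G)$; we reach $h(G)$ by means of a relative Krull dimension for bimodules. Thirdly, we do not know whether $d(G)=h(G)$ for all infinitely generated FC-hypercentral groups. We note that ICC quotients also mark the dividing line for the Choquet--Deny property of random walks \cite{FHTV}.

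The article is organized as follows. In Section~\ref{Sec:Prel}, we fix notation and make two reductions. In Sections~\ref{Sec:Central} and~\ref{Sec:Leading}, we treat torsion-free nilpotent groups, and in Section~\ref{Sec:Finite} we pass to their finite extensions. In Section~\ref{Sec:Wild}, we use the $\Delta$-method to establish Theorem~\ref{thm:wild}. Theorem~\ref{thm:main} is proved in Section~\ref{Sec:Proof} and Theorem~\ref{thm:all} in Section~\ref{Sec:All}. The last two sections contain applications to crossed products and to primitive ideals. In particular, we show that the noetherian hypothesis in \cite{Pa87} cannot be dropped even for commutative coefficient rings.

\section{Preliminaries}\label{Sec:Prel}

\subsection{Groups}\label{sec:groups}
Finitely generated subgroups of FC-hypercentral groups are nilpotent-by-finite (see \cite{DM,McL}). The \emph{Hirsch number} of an FC-hypercentral group is the supremum of the Hirsch numbers of its finitely generated subgroups.

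A finitely generated nilpotent-by-finite group with Hirsch number $h$ has a torsion-free nilpotent normal subgroup $H$ of finite index. Such a group $H$ has a central series
\begin{equation}\label{eq:series}
\{e\}=N_0\subset N_1\subset\dots\subset N_h=H
\end{equation}
with infinite cyclic factors.

\subsection{Rings}
The \emph{extended centroid} $C(A)$ of a prime ring $A$ is the centre of its Martindale ring of quotients. It is a field. Each of its elements multiplies some nonzero ideal of $A$ into $A$, and every bimodule homomorphism from a nonzero ideal of $A$ to $A$ is multiplication by an element of $C(A)$. A prime ring and its nonzero ideals have the same extended centroid. For these notions and for Krull dimension we refer to \cite{MR}.

\subsection{Cores and strata}
Let $N$ be a normal subgroup of $G$. The ring $S$ is $G/N$-graded by $S_{xN}:=\bigoplus_{y\in xN}S_y$. We call the elements of the sets $S_{xN}$ \emph{$N$-homogeneous}, and for an ideal $I$ we put
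\[
\core_N(I):=\bigoplus_{xN\in G/N}(I\cap S_{xN}).
\]
This ideal increases with $N$, from $\core(I)$ to $I$. If $P$ is prime, then $\core_N(P)$ is graded prime for the $G/N$-grading. We will also use that in a unital ring graded by an ordered group, such as a free group, graded prime ideals are prime \cite[Prop.~4.12]{LLOW}.

\begin{lem}\label{lem:ideal}
Suppose that $U$ is a graded ideal of $S$. Then every stratum of $U$ is homeomorphic to a stratum of $S$, by a map which preserves extended centroids.
\end{lem}

\begin{proof}
It is well known that $P\mapsto P\cap U$ is a homeomorphism from $\{P\in\Spec S\mid U\not\subseteq P\}$ onto $\Spec U$. Its domain is a union of strata, and $U/(P\cap U)$ is a nonzero ideal of $S/P$. We have $\core(P\cap U)=\core(P)\cap U$. Conversely, a homogeneous element $s$ lies in $P$ if and only if $sU\subseteq\core(P\cap U)$. Hence each of the two cores determines the other.
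\end{proof}

Adjoining an identity of degree $e$, we may therefore assume that $S$ is unital, and we do so in Sections~\ref{Sec:Central}--\ref{Sec:All}. The next lemma is a form of the duality between gradings and actions (cf.~\cite{CQ,CM}).

\begin{lem}\label{lem:skew}
Suppose that $S$ is unital. Then there is a unital skew group ring $R\star G$ such that every stratum of $S$ is homeomorphic to a stratum of $R\star G$.
\end{lem}

\begin{proof}
Let $U=M_G(S)$ be the ring of $G\times G$-matrices with finitely many nonzero entries. For $s\in S_g$, give $se_{x,y}$ the degree $xgy^{-1}$. The ideals of $U$ are the sets $M_G(I)$, and this correspondence preserves products and cores. Thus $U$ and $S$ have the same strata. The permutation matrices $\lambda_g:=\sum_x e_{gx,x}$ satisfy $\lambda_g\lambda_{g'}=\lambda_{gg'}$, $\lambda_gU_{g'}=U_{gg'}$ and $U_{g'}\lambda_g=U_{g'g}$. Hence $\bigoplus_g(U_g+\Z\lambda_g)$ is a skew group ring over $R:=U_e+\Z\lambda_e$. It contains $U$ as a graded ideal, so Lemma~\ref{lem:ideal} applies.
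\end{proof}

\begin{exa}\label{exa:sharp}
Suppose that $G$ has a subgroup $H$ as in \eqref{eq:series}, and let $K$ be a field. The $G$-graded ring $K[H]$ has only one stratum. The kernels of the maps onto the domains $K[H/N_i]$ form a chain of length $h$ in it.
\end{exa}

\section{Central fractions}\label{Sec:Central}

In this section, $P$ is a prime ideal of $S$, $A:=S/P$, and a bar denotes the image in $A$. We start with a version of the usual minimal support argument (cf.~\cite[Prop.~4.2]{Go} and \cite{Je}).

\begin{lem}\label{lem:fraction}
Suppose that $N\subseteq M$ are normal subgroups of $G$ with $M/N$ central in $G/N$. Let $I\supseteq P$ be an ideal with $\core_N(I)=\core_N(P)$ and $\core_M(I)\ne\core_M(P)$. Then there exist an $N$-homogeneous element $b\in S\setminus I$ and a nonzero $c\in C(A)$ such that $c\bar b\in I/P$.
\end{lem}

\begin{proof}
Choose an $M$-homogeneous element $a\in I\setminus P$ with as few nonzero $N$-homogeneous components as possible, and let $b$ be one of these components. If $b\in I$, then $b\in\core_N(I)\subseteq P$, and $a-b$ contradicts the choice of $a$. Thus $b\notin I$.

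Let $x\in G/N$ be the degree of $b$, and write $a=\sum_{z\in M/N}a_z$ with $a_z\in S_{xz}$. For $y\in G/N$ and $s\in S_y$ we have
\[
asb-bsa=\sum_{z\ne e}(a_zsb-bsa_z).
\]
Since $z$ is central, the summand indexed by $z$ has degree $xyxz$. This element of $I$ is therefore $M$-homogeneous with fewer components than $a$, so it lies in $P$. Hence $\bar as\bar b=\bar bs\bar a$ for every $s\in A$.

If $\sum_iu_i\bar bv_i=0$ in $A$, then $(\sum_iu_i\bar av_i)s\bar b=(\sum_iu_i\bar bv_i)s\bar a=0$ for every $s\in A$, and so $\sum_iu_i\bar av_i=0$ by primeness. Thus $\bar b\mapsto\bar a$ extends to a bimodule homomorphism $A\bar bA\to A$, which defines $c$.
\end{proof}

\begin{prop}\label{prop:central}
Suppose that $G$ has a central series $\{e\}=N_0\subseteq\dots\subseteq N_h=G$. The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item If $P'\supsetneq P$ is a prime ideal in the stratum of $P$, then there exist an ideal $\fb\not\subseteq P'/P$ of $A$ and a nonzero $c\in C(A)$ with $c\fb\subseteq P'/P$. If $S$ is a graded algebra over a field $K$, then $c$ is transcendental over $K$.
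\item Every nonzero ideal $\fa$ of $A$ contains a subbimodule isomorphic to $A\bar bA$ for some homogeneous $b\in S\setminus P$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): Let $i$ be least with $\core_{N_i}(P')\neq\core_{N_i}(P)$. Apply Lemma~\ref{lem:fraction} to $N_{i-1}\subseteq N_i$ and $I=P'$, and put $\fb:=A\bar bA$. If $c$ is algebraic over $K$, then $1=\sum_{j=1}^n\lambda_jc^j$ with $\lambda_j\in K$. This gives $\fb^n\subseteq\sum_{j=1}^n(c\fb)^j\fb^{n-j}\subseteq P'/P$, which is impossible.

(b): Let $i$ be least such that $c\bar b\in\fa$ for some $N_i$-homogeneous $b\in S\setminus P$ and some nonzero $c\in C(A)$. Such a pair exists for $i=h$. Assume that $i>0$, and put $I:=P+SbS$. Since $c(I/P)\subseteq\fa$, every $N_{i-1}$-homogeneous element of $I$ lies in $P$, whereas $b\in\core_{N_i}(I)\setminus P$. Lemma~\ref{lem:fraction} provides an $N_{i-1}$-homogeneous $b'\notin P$ and a nonzero $c'\in C(A)$ with $c'\bar b'\in I/P$. Then $cc'\bar b'\in\fa$, contrary to the choice of $i$. Hence $i=0$, and multiplication by $c$ embeds $A\bar bA$ in $\fa$.
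\end{proof}

\section{Leading coefficients and the dimension of a stratum}\label{Sec:Leading}

In this section, $G$ is finitely generated, torsion-free and nilpotent, with a central series $(N_i)_{i=0}^h$ as in \eqref{eq:series}. We measure $S$-bimodules modulo those which are invisible in the stratum over $\{0\}$.

\begin{defi}
An $S$-bimodule $X$ is \emph{torsion-free} if $DxD\ne\{0\}$ for every nonzero $x\in X$ and every nonzero graded ideal $D$. It is \emph{negligible} if it has no nonzero torsion-free subfactor.
\end{defi}

Subbimodules of torsion-free bimodules are torsion-free. It follows that negligible bimodules are closed under subfactors, extensions and directed unions. A bimodule which is annihilated on one side by a nonzero graded ideal is negligible.

The following construction adapts the method used by Rentschler and Gabriel \cite{RG} for polynomial rings.

\begin{prop}\label{prop:leading}
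There is an inclusion-preserving map $\Lambda$ from the ideals of $S$ to the ideals of $\Q[t_1,\dots,t_h]$ such that $J/I$ is negligible whenever $I\subseteq J$ and $\Lambda(I)=\Lambda(J)$.
\end{prop}

\begin{proof}
By induction on $i$, we construct such a map $\Lambda_i$ from the $G/N_i$-graded ideals of $S$ to the ideals of $\Q[t_1,\dots,t_i]$. Put $\Lambda_0(\{0\}):=\{0\}$, and $\Lambda_0(I):=\Q$ for $I\ne\{0\}$. The required property holds because $I$ annihilates $J/I$.

Let $i>0$, put $\Gamma:=G/N_{i-1}$, and let $z$ generate $N_i/N_{i-1}$. For a $G/N_i$-graded ideal $I$ and $k\ge0$, form the external direct sum
\[
I\langle k\rangle:=\bigoplus_{x\in\Gamma}I\cap(S_x+S_{xz}+\dots+S_{xz^k}),
\]
and put $I\langle-1\rangle:=\{0\}$. Since $z$ is central in $\Gamma$, left and right multiplication by $S_y$ carry the summand indexed by $x$ into the summands indexed by $yx$ and $xy$, respectively. This makes $I\langle k\rangle$ an $S$-bimodule.

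Projecting the summand indexed by $x$ to $S_x$ defines a bimodule homomorphism $I\langle k\rangle\to S$. Its image is a $\Gamma$-graded ideal $L_k(I)$, and $L_k(I)\subseteq L_{k+1}(I)$. The shift of indices $x\mapsto xz$ identifies its kernel with $I\langle k-1\rangle$. For $I\subseteq J$ we thus obtain exact sequences
\begin{equation}\label{eq:exact}
0\to J\langle k-1\rangle/I\langle k-1\rangle\to J\langle k\rangle/I\langle k\rangle\to L_k(J)/L_k(I)\to0.
\end{equation}
Define the ideal
\[
\Lambda_i(I):=\bigoplus_{k\ge0}\Lambda_{i-1}(L_k(I))\,t_i^k.
\]
Suppose that $I\subseteq J$ and $\Lambda_i(I)=\Lambda_i(J)$. Then every $L_k(J)/L_k(I)$ is negligible, and by \eqref{eq:exact} so is every $J\langle k\rangle/I\langle k\rangle$. Summation maps these bimodules to $J/I$. The images form an ascending chain, whose union is $J/I$ because $J$ is $G/N_i$-graded. Hence $J/I$ is negligible. Finally, put $\Lambda:=\Lambda_h$.
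\end{proof}

\begin{defi}
We put $\delta(X)=-1$ if the bimodule $X$ is negligible. For $d\ge0$, we write $\delta(X)\le d$ if in every descending chain of subbimodules of $X$ all but finitely many factors $Y$ satisfy $\delta(Y)\le d-1$. We let $\delta(X)$ be the least such bound, or $\infty$ if there is none.
\end{defi}

If $X'$ is a subbimodule of $X$, then
\begin{equation}\label{eq:max}
\delta(X)=\max\{\delta(X'),\delta(X/X')\}.
\end{equation}
As for ordinary Krull dimension, this follows by induction, since each factor of a chain in $X$ is an extension of the corresponding factors of the induced chains in $X'$ and $X/X'$.

\begin{lem}\label{lem:delta}
The following assertions hold:
\begin{enumerate}[{\rm (a)}]
\item $\delta(S)\le h$.
\item If $P$ is prime with zero core, then $S/P$ is torsion-free, and $\delta(\fa)=\delta(S/P)\ge0$ for every nonzero ideal $\fa$ of $S/P$.
\item If $P\subsetneq P'$ are prime with zero core, then $\delta(S/P')<\delta(S/P)$.
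\end{enumerate}
\end{lem}

\begin{proof}
(a): For ideals $I\subseteq J$, the number $\delta(J/I)$ is at most the Krull dimension $d$ of the $\Q[t_1,\dots,t_h]$-module $\Lambda(J)/\Lambda(I)$. For $d=-1$ this is Proposition~\ref{prop:leading}. The inductive step follows by applying $\Lambda$ to a descending chain of ideals between $I$ and $J$. We always have $d\le h$.

(b): No nonzero graded ideal is contained in $P$, so $A:=S/P$ is torsion-free and $\delta(A)\ge0$. Take $b$ as in Proposition~\ref{prop:central}(b). The nonzero graded ideal $SbS$ annihilates $A/A\bar bA$. By \eqref{eq:max}, we get $\delta(A)=\delta(A\bar bA)\le\delta(\fa)\le\delta(A)$.

(c): Take $\fb$ and $c$ as in Proposition~\ref{prop:central}(a), and consider the descending chain of ideals $(c\fb)^n=c^n\fb^n$ of $S/P$. Multiplication by $c^{-n}$ gives an isomorphism
\[
c^n\fb^n/c^{n+1}\fb^{n+1}\cong\fb^n/c\fb^{n+1}.
\]
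Since $c\fb\subseteq P'/P$, the right-hand side maps onto the image of $\fb^n$ in $S/P'$, which is a nonzero ideal. By (b), every factor $Y$ of the chain satisfies $\delta(Y)\ge\delta(S/P')$. As $\delta(S/P)$ is finite by (a), the claim follows.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Every stratum of $S$ is noetherian of dimension at most $h$.
\end{prop}

\begin{proof}
Replacing $S$ by $S/Q$, we may consider the stratum over $\{0\}$. The bound on the dimension follows from Lemma~\ref{lem:delta}. An infinite strictly descending chain of closed subsets would yield ideals $I_1\subsetneq I_2\subsetneq\cdots$ which are intersections of primes with zero core. Each $S/I_k$ is torsion-free, so $I_{k+1}/I_k$ is not negligible. The ideals $\Lambda(I_k)$ would then ascend strictly, contradicting Hilbert's basis theorem.
\end{proof}

\section{Subgroups of finite index}\label{Sec:Finite}

In this section, $G$ is finitely generated, $H$ is a torsion-free nilpotent normal subgroup of finite index, and $F:=G/H$. We use the smash product of \cite{CM} in its matrix form
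\[
T:=\{(s_{x,y})\in M_F(S)\mid s_{x,y}\in S_{x^{-1}y}\text{ for all }x,y\in F\}.
\]
The group $F$ acts on $T$ by left translation of both indices. An $F$-graded ideal $J$ of $S$ gives the ideal $T(J):=T\cap M_F(J)$. Since $T$ contains the diagonal matrix units, ideals of $T$ decompose entrywise. Consequently $J\mapsto T(J)$ is a product-preserving bijection onto the $F$-invariant ideals of $T$.

Choose representatives $g_x\in G$ of the cosets $x\in F$. We grade $T$ by $H$, giving an element of $S_g$ in position $(x,y)$ the degree $g_xgg_y^{-1}$. The core of an ideal of $T$ is computed entrywise, by taking the span of the $G$-homogeneous entries. Hence taking cores commutes with the action of $F$, and $\core(T(J))=T(\core(J))$.

We say that $\fp\in\Spec T$ is \emph{attached} to $P\in\Spec S$ if $\bigcap_{f\in F}\fp^f=T(\core_H(P))$.

\begin{lem}\label{lem:attached}
Suppose that $X=\Spec_QS$ is a stratum. The following assertions hold:
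\begin{enumerate}[{\rm (a)}]
\item The primes attached to members of $X$ lie in finitely many strata of $T$.
\item For every chain $P_0\subsetneq\dots\subsetneq P_n$ in $X$ there is a chain $\fp_0\subsetneq\dots\subsetneq\fp_n$ in one stratum of $T$ with $\fp_j$ attached to $P_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F$ is finite, distinct $F$-conjugates of an ideal are incomparable.

(a): If $\fp$ is attached to a member of $X$, then $\fq:=\core(\fp)$ is graded prime and $\bigcap_f\fq^f=T(Q)$. Given two such ideals $\fq$, each contains a conjugate of the other. They are therefore conjugate.

(b): The ideal $\core_H(P_j)$ is $F$-graded prime. Hence an ideal $\fp_j$ of $T$ which is maximal subject to $\bigcap_f\fp_j^f=T(\core_H(P_j))$ is prime, and such an ideal exists by Zorn's lemma. The prime $\fp_j$ contains a conjugate of $\fp_{j-1}$. Working downwards from $j=n$, we may thus arrange that $\fp_0\subseteq\dots\subseteq\fp_n$. The inclusions are strict, because the ideals $\core_H(P_j)$ are distinct by Theorem~\ref{thm:CM}. The cores of the $\fp_j$ are conjugate and comparable, so they are equal.
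\end{proof}

\begin{prop}\label{prop:virtual}
Every stratum $X$ of $S$ is noetherian of dimension at most $h(G)$.
\end{prop}

\begin{proof}
The bound follows from Lemma~\ref{lem:attached}(b) and Proposition~\ref{prop:nilpotent}. Give $\overline X:=\{\core_H(P)\mid P\in X\}$ the Zariski topology. If $J$ is an intersection of members of $\overline X$, then $T(J)$ is an intersection of primes from the finitely many strata in Lemma~\ref{lem:attached}(a). Their union is noetherian, so $\overline X$ is noetherian.

Assume that $X$ is not noetherian, and choose a closed set $Y\subseteq\overline X$ which is minimal with a non-noetherian preimage in $X$. Then $Y$ is irreducible, so the intersection $J$ of its members is $F$-graded prime. Write $V(I):=\{P\in X\mid I\subseteq P\}$. The preimage of $Y$ is $V(J)$. By Theorem~\ref{thm:CM}, it is a finite union of sets $V(P^*)$, where $P^*$ is a prime minimal over $J$.

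A proper closed subset of $V(P^*)$ has the form $V(I)$ with $I\supsetneq P^*$. We claim that $\core_H(I)\supsetneq J$. Otherwise $I$ extends to an ideal $I'$ which is maximal subject to $\core_H(I')=J$. Then $I'$ is prime and not minimal over $J$, contrary to Theorem~\ref{thm:CM}. By the claim, $V(I)$ lies over a proper closed subset of $Y$ and is therefore noetherian. Hence each $V(P^*)$ is noetherian, and so is $V(J)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:rational}
Suppose that $S$ is a graded algebra over a field $K$. Then every rational prime ideal of $S$ is maximal in its stratum.
\end{prop}

\begin{proof}
Let $P$ be a prime which is not maximal in its stratum. By Lemma~\ref{lem:attached}(b) and Proposition~\ref{prop:central}(a), there exist a prime $\fp$ attached to $P$ and a transcendental $c\in C(T/\fp)$. The stabilizer $F_0$ of $\fp$ acts on $C(T/\fp)$, and this field is algebraic over the fixed field. We may therefore take $c$ to be fixed by $F_0$. From now on only the $F$-grading is needed. Factoring out $\core_H(P)$, we assume that $\core_H(P)=\{0\}$ and $\bigcap_f\fp^f=\{0\}$.

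Put $W:=\bigcap_{f\notin F_0}\fp^f$, which is $T$ if $F_0=F$. We identify $W$ with its isomorphic image in $T/\fp$, a nonzero ideal. The other conjugates of $W$ lie in $\fp$, so the sum of the distinct conjugates is direct. The set $U:=\{w\in W\mid cw\in W\}$ is a nonzero $F_0$-invariant ideal of $T$, and the direct sum of its conjugates equals $T(D)$ for a nonzero $F$-graded ideal $D$. Multiplication by $c$ on $U$ extends to an $F$-equivariant bimodule homomorphism $T(D)\to T$. This map is given entrywise by an $S$-bimodule homomorphism $\theta\colon D\to S$ which preserves $F$-degrees.

Since $\theta(D\cap P)D=(D\cap P)\theta(D)\subseteq P$ and $D\not\subseteq P$, we have $\theta(D\cap P)\subseteq P$. Thus $\theta$ induces an element $c'\in C(S/P)$. Let $m$ be a nonzero polynomial over $K$ of degree at most $n$, where $n\ge1$. Then $m(\theta)$ is defined on $D^n\ne\{0\}$, and it is injective because $m(c)\ne0$. Its image is a nonzero $F$-graded ideal, and so it is not contained in $P$. Hence $m(c')\neq0$. This shows that $c'$ is transcendental, so $P$ is not rational.
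\end{proof}

\section{The $\Delta$-method and a universal stratum}\label{Sec:Wild}

In this section, we prove Theorem~\ref{thm:wild}. The only group-theoretic ingredient is the following instance of the $\Delta$-method.

\begin{lem}\label{lem:Delta}
Suppose that $\Gamma$ is a non-trivial ICC group and that $X,Y$ are finite subsets of $\Gamma$. Then there is $g\in\Gamma$ such that the map $X\times X\to\Gamma$, $(x,y)\mapsto xgy$, is injective and its image is disjoint from $Y$.
\end{lem}

\begin{proof}
If $xgy=x'gy'$ and $(x,y)\neq(x',y')$, then $x\ne x'$ and $g^{-1}(x'^{-1}x)g=y'y^{-1}$. This confines $g$ to one coset of the centralizer of $x'^{-1}x$. The condition $xgy\in Y$ confines $g$ to a finite set. By B.~H.~Neumann's lemma (see \cite[Chap.~4]{Pa77}), finitely many cosets of subgroups of infinite index do not cover $\Gamma$.
\end{proof}

We use the lemma to separate the degrees in a monomial algebra built on the Zimin words, a familiar source of prime rings with locally nilpotent ideals. Let $Z_0$ be the empty word and $Z_k:=Z_{k-1}s_kZ_{k-1}$, in letters $s_1,s_2,\dots$. Let $\Sigma$ be the free unital $K$-algebra on these letters modulo all words which are not factors of any $Z_k$.

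Now take letters $s_{k,j}$, for $1\le j\le k$. The \emph{shape} of a word in them is obtained by erasing the second indices. Let $S$ be the free unital $K$-algebra on the $s_{k,j}$ modulo all words whose shape is zero in $\Sigma$. The remaining words form a basis of $S$. The shapes define a grading of $S$ by a free group.

\begin{lem}\label{lem:degrees}
Suppose that $G$ has a non-trivial ICC quotient $\Gamma$. Then there is a $G$-grading on $S$ in which the letters are homogeneous and distinct basis words of the same shape have distinct degrees.
\end{lem}

\begin{proof}
It suffices to choose the degrees of the letters in $\Gamma$ and lift them to $G$. Suppose that the words of shape $Z_{k-1}$ already have distinct degrees, forming the finite set $X$. Applying Lemma~\ref{lem:Delta} $k$ times, we find $g_1,\dots,g_k$ such that $(x,j,y)\mapsto xg_jy$ is injective on $X\times\{1,\dots,k\}\times X$. Give $s_{k,j}$ the degree $g_j$. Then the words of shape $Z_k$ have distinct degrees. Two basis words of the same shape can be completed to words of some shape $Z_k$ by a common prefix and a common suffix, and the claim follows.
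\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Grade $S$ as in Lemma~\ref{lem:degrees}. By Lemma~\ref{lem:skew}, it is enough to embed $\Spec B$ in $\Spec_{\{0\}}S$. The algebra $M_2(B)$ has the same spectrum as $B$ and is generated by elementary matrices. We may therefore assume that $B$ is spanned by units $b_1=1,b_2,b_3,\dots$. Define a homomorphism
\[
\psi\colon S\to\Sigma\otimes_KB,\qquad\psi(s_{k,j}):=s_k\otimes b_j.
\]
For $\fp\in\Spec B$ put $P(\fp):=\psi^{-1}(\Sigma\otimes\fp)$. This is a proper ideal which is graded by shapes.

A $G$-homogeneous element involves at most one basis word of each shape, and $\psi$ maps a basis word of shape $u$ to $u\otimes b$ for a unit $b$. Hence $\core(P(\fp))=\{0\}$.

Next, we show that $P(\fp)$ is prime. It suffices to check graded primeness for the grading by shapes. Take $\alpha,\beta\in S\setminus P(\fp)$ of shapes $u$ and $v$. Then $\psi(\alpha)=u\otimes\alpha'$ and $\psi(\beta)=v\otimes\beta'$ with $\alpha',\beta'\notin\fp$, so $\alpha'b_j\beta'\notin\fp$ for some $j$. Choose $k\ge j$ such that $u$ and $v$ are factors of $Z_{k-1}$. Then $Z_k$ has a factor $uu's_kv'v$. Let $w$ be the word of shape $u's_kv'$ with second index $j$ at the displayed letter $s_k$ and second index $1$ elsewhere. We get
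\[
\psi(\alpha w\beta)=uu's_kv'v\otimes\alpha'b_j\beta'\notin\Sigma\otimes\fp,
\]
as required.

Finally, if $\psi(\alpha)=\sum_uu\otimes\alpha_u$, then $\alpha\in P(\fp)$ if and only if every $\alpha_u$ lies in $\fp$. Thus $\fp\mapsto P(\fp)$ is continuous. For each $b\in B$ we have $s_k\otimes b\in\psi(S)$ when $k$ is large. It follows that the map is injective and that every closed subset of $\Spec B$ is the preimage of a closed set.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b): This follows from Proposition~\ref{prop:virtual}, which also gives the bound $h(G)$. By Example~\ref{exa:sharp} and Lemma~\ref{lem:skew}, the bound is attained by a unital skew group ring.

(b)$\Rightarrow$(c): In $R\star G$ we have $\core(P)=(P\cap R)\star G$.

(a)$\Rightarrow$(d): This is Proposition~\ref{prop:rational}.

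Now suppose that (a) fails. By Section~\ref{sec:groups}, $G$ has a non-trivial ICC quotient $\Gamma$. Theorem~\ref{thm:wild}, with $B=K[t_1,t_2,\dots]$, shows that (c) fails.

To see that (d) fails, take nonzero $a,b\in K[\Gamma]$, and choose $g$ as in Lemma~\ref{lem:Delta} for the union of their supports. The coefficient of $xgy$ in $agb$ is $a_xb_y$. Hence $agb\neq0$, and $agb=bga$ only if $a$ and $b$ are proportional. This recovers the known fact that $K[\Gamma]$ is prime with extended centroid $K$. The kernel of $K[G]\to K[\Gamma]$ is therefore rational. It is properly contained in the augmentation ideal, and $K[G]$ has only one stratum.
\end{proof}

\section{Applications for arbitrary grading groups}\label{Sec:All}

In this section, we deduce Theorem~\ref{thm:all} by changing the grading group.

\begin{lem}\label{lem:layer}
Suppose that $N$ is a subgroup of $G$ generated by a finite conjugacy class. Then every chain of $G/N$-graded prime ideals of $S$ with the same core has length at most $h(N)$.
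\end{lem}

\begin{proof}
The centralizer $C_G(N)$ has finite index in $G$. Hence $\Gamma:=N\rtimes(G/C_G(N))$ is finitely generated and abelian-by-finite, with $h(\Gamma)=h(N)$. Let $\pi\colon\Phi\to G$ be a surjection from a free group, and put $E:=N\rtimes\Phi$. The map $\rho(n,f):=n\pi(f)$ is a homomorphism $E\to G$, so
\[
\widehat S:=\bigoplus_{u\in E}S_{\rho(u)}u
\]
is an $E$-graded subring of the group ring $S[E]$. It is also graded by the quotients $\Phi$ and $\Gamma$ of $E$. Summing coefficients identifies its component of degree $f\in\Phi$ with $S_{N\pi(f)}$, compatibly with multiplication.

A $G/N$-graded ideal $I$ thus gives a $\Phi$-graded ideal $\widehat I$ with components $I\cap S_{N\pi(f)}$, and $I\mapsto\widehat I$ preserves strict inclusions. If $I$ is $G/N$-graded prime, then $\widehat I$ is $\Phi$-graded prime because $\pi$ is surjective, and hence $\widehat I$ is prime. Since $E$ embeds in $\Phi\times\Gamma$, the core of $\widehat I$ for the $\Gamma$-grading is its core for the $E$-grading. The latter equals $\bigoplus_u(I\cap S_{\rho(u)})u$ and depends only on $\core(I)$. Now apply Theorem~\ref{thm:main} to the $\Gamma$-graded ring $\widehat S$.
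\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $G$ is not FC-hypercentral, then by Theorem~\ref{thm:wild} some stratum is neither noetherian nor of finite dimension. We may therefore assume that $G$ is FC-hypercentral. Then there is a continuous, strictly ascending, transfinite chain of normal subgroups $N_\alpha$ from $\{e\}$ to $G$ such that $N_{\alpha+1}/N_\alpha$ is generated by a finite conjugacy class of $G/N_\alpha$. Put $h_\alpha:=h(N_{\alpha+1}/N_\alpha)$.

(a): Example~\ref{exa:sharp} gives $d(G)\ge h(G)$. Suppose that $h(G)$ is finite. Any finitely many of the factors $N_{\alpha+1}/N_\alpha$ occur in the series induced on a suitable finitely generated subgroup, so $\sum_\alpha h_\alpha\le h(G)$.

Let $P_0\subsetneq\dots\subsetneq P_n$ lie in one stratum, and let $\nu_\alpha$ be the number of distinct ideals among the $\core_{N_\alpha}(P_j)$. We have $\nu_0=1$. Lemma~\ref{lem:layer}, applied to the $G/N_\alpha$-grading, gives $\nu_{\alpha+1}\le(h_\alpha+1)\nu_\alpha$. At a limit ordinal $\lambda$ we have $\core_{N_\lambda}(P_j)=\bigcup_{\alpha<\lambda}\core_{N_\alpha}(P_j)$, since supports are finite, and therefore $\nu_\lambda=\sup_{\alpha<\lambda}\nu_\alpha$. Consequently
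\[
n+1\le\prod_\alpha(h_\alpha+1)\le2^{h(G)}.
\]

(b): By (a), $d(G)=0$ if and only if $h(G)=0$, which means that $G$ is periodic.

(c): One direction is contained in Theorem~\ref{thm:main}. For the other, it suffices by Section~\ref{sec:groups} to show that $G$ is finitely generated. If it is not, then the chain $(N_\alpha)$ is infinite. Rational group algebras are semiprime \cite{Pa77}, so the kernels of the maps $\Q[G]\to\Q[G/N_i]$, for $i=0,1,2,\dots$, form a strictly ascending chain of semiprime ideals. Hence the unique stratum of $\Q[G]$ is not noetherian.
\end{proof}

\section{Applications to crossed products}

The nearly epsilon-strongly graded rings studied in \cite{LLOW} include unital strongly graded rings, $s$-unital partial skew group rings, unital partial crossed products and Leavitt path algebras over unital rings. For them, the strata can be read off from the principal component.

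\begin{cor}
Suppose that $G$ is finitely generated and nilpotent-by-finite and that $S$ is nearly epsilon-strongly $G$-graded. Then the fibres of the map $P\mapsto P\cap S_e$ on $\Spec S$ are noetherian of dimension at most $h(G)$. If all chains of $G$-prime ideals of $S_e$ have length at most $\ell$, then all chains of prime ideals of $S$ have length at most $(\ell+1)(h(G)+1)-1$.
\end{cor}

\begin{proof}
We have $P\cap S_e=\core(P)\cap S_e$. By \cite[Thm.~4.11]{LLOW}, intersection with $S_e$ is a bijection from the graded prime ideals of $S$ to the $G$-prime ideals of $S_e$. The fibres are therefore the strata, and Theorem~\ref{thm:main} applies.
\end{proof}

For polycyclic groups and right noetherian coefficient rings, Passman's description \cite{Pa87} yields strata of finite dimension. Theorem~\ref{thm:wild} shows that this fails for general coefficient rings. We now show that commutativity does not help.

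\begin{thm}
Suppose that $G=N\rtimes\langle t\rangle$, where $N\cong\Z^2$ and $t$ acts by the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Over any field $K$ there is a commutative unital algebra $R$, with only one prime ideal, and an action of $G$ on $R$ such that $R\star G$ has prime ideals $P_1\supsetneq P_2\supsetneq\cdots$ with $P_j\cap R=\{0\}$ for every $j$.
\end{thm}

\begin{proof}
Write $N$ multiplicatively and fix $n\in N\setminus\{e\}$. For a finite set $Y\subseteq\Z$, put $n_Y:=\prod_{i\in Y}t^i(n)$. Let $X_0:=\{0\}$ and $X_k:=X_{k-1}\cup(X_{k-1}+m_k)$. Here $m_k>\max X_{k-1}$ is chosen so that $Y\mapsto n_Y$ is injective on the subsets of $X_k$. This is possible because, for $a,b\in N$ not both trivial, the equation $a=t^m(b)$ has at most one solution $m$. Call a set \emph{admissible} if it is contained in a translate of some $X_k$.

Let $R$ and $\Omega$ be the quotients of the polynomial rings $K[u_i,v_i\mid i\in\Z]$ and $K[x_i\mid i\in\Z]$, respectively, by all monomials which have a repeated index or an inadmissible set of indices. The variables generate a nil maximal ideal of $R$. The algebra $\Omega$ has the basis $x_X:=\prod_{i\in X}x_i$, and $R$ has the basis
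\[
w_{X,Y}:=\prod_{i\in X\setminus Y}u_i\prod_{i\in Y}v_i,
\]
where $X$ is admissible and $Y\subseteq X$. Let $t$ raise all indices by one, and let $N$ act trivially. Then $R\star G=R[N]\star\langle t\rangle$.

For $j\ge1$, let $M_j$ be the free abelian group $\Z[t^{\pm1}]/((t-1)^j)$, written multiplicatively, with its natural action of $t$. Let $y_Y\in M_j$ be the class of $\sum_{i\in Y}t^i$. Define a $t$-equivariant homomorphism of $K[N]$-algebras
\[
\theta_j\colon R[N]\to\Omega\otimes_KK[N\times M_j],\qquad\theta_j(w_{X,Y}):=x_X\otimes n_Yy_Y,
\]
and put $P_j:=\bigoplus_{m\in\Z}(\ker\theta_j)t^m$. Clearly $P_{j+1}\subseteq P_j$. The map $\theta_j$ sends the basis of $R$ to linearly independent elements, so $P_j\cap R=\{0\}$.

Let $Y$ and $Y'$ consist of the sums of an even and of an odd number of distinct elements of $\{m_1,\dots,m_j\}$, respectively. The polynomial
\[
\sum_{i\in Y}t^i-\sum_{i\in Y'}t^i=\prod_{l=1}^j(1-t^{m_l})
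\]
vanishes to order exactly $j$ at $t=1$. Hence $w_{X_j,Y}n_Y^{-1}-w_{X_j,Y'}n_{Y'}^{-1}\in P_j\setminus P_{j+1}$.

It remains to show that $P_j$ is graded prime for the grading by $\langle t\rangle\cong\Z$. For this it suffices to find, for nonzero $\alpha,\beta\in\Omega\otimes K[N\times M_j]$, an integer $m$ with $\alpha\,t^m(\beta)\ne0$. Let $x_X$ occur in $\alpha$ and $x_{X'}$ in $\beta$, say $X\subseteq X_k+a$ and $X'\subseteq X_k+b$. Put $m:=m_l+a-b$ with $l>k$. Then $X\cup(X'+m)\subseteq X_l+a$ is admissible. For large $l$, the elements $\alpha$ and $t^m(\beta)$ involve disjoint sets of variables. The coefficient of $x_{X\cup(X'+m)}$ in their product is then a product of two nonzero elements of the domain $K[N\times M_j]$.
\end{proof}

\section{Applications to the Dixmier--Moeglin equivalence}

We say that a unital algebra over a field satisfies the \emph{Nullstellensatz} if its prime ideals are intersections of primitive ideals and its primitive ideals are rational. This holds, for example, for countably generated noetherian algebras over uncountable fields (see \cite[Chap.~9]{MR} and \cite{Lo}). For free abelian groups, the following result goes back to Goodearl and Letzter \cite{GL} and Lorenz \cite{Lo}. For group algebras of nilpotent groups, it goes back to Zalesskii \cite{Za}.

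\begin{thm}
Suppose that $G$ is finitely generated and nilpotent-by-finite. Let $S$ be a unital $G$-graded algebra over a field which satisfies the Nullstellensatz and has finitely many graded prime ideals. For a prime ideal $P$, the following assertions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $P$ is locally closed in $\Spec S$;
\item $P$ is primitive;
\item $P$ is rational;
\item $P$ is maximal in its stratum.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b)$\Rightarrow$(c): These implications follow from the Nullstellensatz.

(c)$\Rightarrow$(d): This is part of Theorem~\ref{thm:main}.

(d)$\Rightarrow$(a): Let $D$ be the product of the finitely many graded prime ideals which properly contain $\core(P)$, with $D=S$ if there are none. None of them is contained in $P$, so $D\not\subseteq P$. By (d), every prime ideal which properly contains $P$ contains $D$. Hence $P$ is locally closed.
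\end{proof}

\end{document}
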